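# Stable multi-field continuum theory of optimal accuracy for medium with microscopic rotations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a hierarchy of first-gradient multi-field continuum theories for a two-dimensional crystal of finite-size particles and, more generally, for any periodic spring network in the plane. At every level the energy density is a sum of squares and the field equations are of second order. The dispersion surfaces are exactly those of the lattice, taken at an explicitly reparametrized wave vector. With $p$ scalar fields the error is $\exp(-\mathrm{const}\cdot p\log p)$ over the whole first Brillouin zone, whereas the macro-cell theories converge algebraically. We prove that no system of $p$ second-order equations reproduces the static response of the lattice more accurately, apart from the value of the constant. With its natural boundary conditions, the theory of a half-plane or a quadrant is exactly equivalent to finitely many copies of the lattice. On rectangles of any size it reproduces the lattice motions with exponentially small error.

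## 1. Introduction

A continuum theory replaces the many difference equations of a periodic structure by a few differential equations. Usually this is justified only for long waves. In crystals built of almost rigid clusters, such as the polymorphs of silica and the KDP family, smooth strains are coupled to staggered rotations and boundaries produce rapidly oscillating distortions. Short waves must then be described as well.

For this purpose Vasiliev, Dmitriev and Miroshnichenko (2005), referred to below as VDM, derived a multi-field micropolar theory. They take a macro-cell of $N$ primitive cells and expand the equation of each of its particles to second order. This approximates the dispersion surfaces near $N$ points of the Brillouin zone. Higher-gradient versions and boundary effects were studied by Vasiliev et al. (2008, 2010).

The construction has three limitations.

- Each Taylor polynomial has to cover a piece of the zone of area $4\pi^2/N$. The coupling terms have cubic remainders, so the error of the stiffness matrix decreases no faster than $N^{-3/2}$.
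- The energy is not bounded below. In Eq. (14) of VDM, which belongs to every level of the hierarchy, the rotational stiffness is $A^2C_1(8-K_x^2-K_y^2)+c$. It tends to $-\infty$, so the initial value problem is ill-posed.
- Sharply localized boundary distortions are obtained only qualitatively.

Other approaches address some of these points. Padé approximation of the equations of motion improves the dispersion curves (Kevrekidis et al., 2002; Andrianov et al., 2010), but does not always give a positive energy. The enhanced continualization of Bacigalupo and Gambarotta (2019, 2021) gives energetically consistent models and has multi-field extensions (Fantoni et al., 2024). Its equations grow in order with the accuracy, and its series have poles on the zone boundary. Low-order models avoid extra boundary conditions but have a fixed accuracy (Gómez-Silva and Zaera, 2022). High-frequency homogenization describes neighbourhoods of selected standing waves (Colquitt et al., 2015). Exact continuum counterparts of short-range lattices are non-local (Kunin, 1982; Charlotte and Truskinovsky, 2012; Fusi et al., 2026).

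In this paper the additional fields are attached to the springs instead of the sublattices. We obtain a theory that is local, of second order, stable, and uniformly accurate in the zone. We prove that its natural boundary conditions reproduce the lattice boundary, and that its number of fields is minimal up to a constant factor. We know of no earlier theory with these properties together, and of no earlier lower bound on the number of fields.

Several tools are borrowed. The rational function that we use is the diagonal Padé approximant of the exponential, known in circuit theory as the maximally flat delay (Thomson, 1949). Replacing a shift by such an all-pass function, with the resulting warping of frequencies, is a classical device of signal processing (Steiglitz, 1965; Oppenheim and Johnson, 1972). Sec. 5.1 uses the Wold decomposition (Sz.-Nagy and Foias, 1970). In the opposite direction, Guddati et al. (2016) used Padé approximants to discretize a continuum while keeping its half-space impedance exact.

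Sec. 2 describes the lattice and Sec. 3 introduces the continuum. The infinite crystal is treated in Sec. 4, boundaries in Sec. 5, and localized distortions in Sec. 6. The lower bound is proved in Sec. 7. Secs. 8 and 9 contain a discussion and conclusions.

## 2. 2D model of crystal with finite size particles

We take the lattice spacing as the unit of length. The cell $j\in\mathbb Z^2$ has $r$ degrees of freedom $w_j\in\mathbb R^r$, scaled so that its kinetic energy is $|\dot w_j|^2/2$. The potential energy is

$$
\frac12\sum_j\sum_b C_b\,(\beta_b\cdot w_{j+\ell_b}-\alpha_b\cdot w_j)^2 . \tag{1}
$$

Here $b$ runs over finitely many types of springs, $C_b>0$, $\alpha_b,\beta_b\in\mathbb R^r$, and $\ell_b\in\{-1,0,1\}^2$. Every periodic network of finite-range springs has this form for a sufficiently large cell. A spring is called *on-site*, *axial* or *diagonal* when $\ell_b$ has zero, one or two nonzero components.

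The KDP model (Ishibashi and Iwata, 2000; Vasiliev et al., 2002; VDM) consists of rigid squares of mass $M$ and moment of inertia $I$, with displacements $u,v$ and rotations $(-1)^{j_1+j_2}\varphi_j$. Thus $w=(\sqrt M u,\sqrt M v,\sqrt I\varphi)$. It has five springs per cell, where $A$ is a geometric parameter:

| stiffness | elongation |
|---|---|
| $C_1$ | $u_{j+(1,0)}-u_j+A(\varphi_{j+(1,0)}+\varphi_j)$ |
| $C_1$ | $v_{j+(0,1)}-v_j+A(\varphi_{j+(0,1)}+\varphi_j)$ |
| $C_2/2$ | $(u+v)_{j+(1,1)}-(u+v)_j$ |
| $C_2/2$ | $(u-v)_{j+(1,-1)}-(u-v)_j$ |
| $c$ | $\varphi_j$ |

These springs give Eqs. (9) and (26) of VDM.

Let $E(K)$ be the matrix with rows $\sqrt{C_b}\,(e^{iK\cdot\ell_b}\beta_b-\alpha_b)^T$. The dynamical matrix is $D(K)=E(K)^*E(K)$, and the frequencies $\omega_1(K)\le\dots\le\omega_r(K)$ are the singular values of $E(K)$. We write $|K|=\max(|K_1|,|K_2|)$, so that the first Brillouin zone is $|K|\le\pi$. Then

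$$
\|E(K)-E(K')\|\le\Lambda|K-K'|,\qquad \Lambda^2=\sum_bC_b\,(|\ell_{b,1}|+|\ell_{b,2}|)^2\,|\beta_b|^2 . \tag{2}
$$

For the KDP model, $\Lambda^2=2C_1(1/M+A^2/I)+8C_2/M$.

Only for static estimates do we need the lattice to be *strictly stable*, meaning that for some $\gamma>0$

$$
|E(K)w|\ge\gamma|K|\,|w|\qquad(|K|\le\pi). \tag{3}
$$

The KDP model with $C_1,C_2,c>0$ has this property. Indeed, put $z_i=e^{iK_i}-1$. The on-site and axial springs bound $\varphi$, $z_1u$ and $z_2v$ by a multiple of $|E(K)w|$. The first diagonal spring then bounds $z_2u+z_1v$. Since

$$
|z_2u|^2+|z_1v|^2\le|z_2u+z_1v|^2+2|z_1u|\,|z_2v|
$$

and $|z_i|\ge2|K_i|/\pi$, Eq. (3) follows.

## 3. Multi-field theory

### 3.1. Coefficients

Fix an integer $m\ge1$, the level of the theory, and put

$$
P(s)=\sum_{n=0}^m a_ns^n,\qquad a_n=\frac{m!\,(2m-n)!}{(2m)!\,n!\,(m-n)!},\qquad R(s)=\frac{P(s)}{P(-s)},\qquad H(s)=P(s)P(-s). \tag{4}
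$$

The following properties of $P$ are classical (Grosswald, 1978). We recall their short derivation.

Comparison of coefficients gives $sP''-(2m+s)P'+mP=0$. Hence $e^{-s/2}P(s)$ and $e^{s/2}P(-s)$ both solve

$$
sy''-2my'-sy/4=0. \tag{5}
$$

Their product $H$ therefore satisfies $s^2H'''-6msH''+(8m^2+2m-s^2)H'+2msH=0$. Comparing coefficients again, we obtain

$$
H(s)=\sum_{n=0}^m(-1)^nd_ns^{2n},\qquad d_0=1,\qquad \frac{d_{n+1}}{d_n}=\frac{m-n}{2(n+1)(2m-n)(2m-2n-1)}. \tag{6}
$$

For $0\le n<m$ this ratio lies in $(0,1/(4m)]$. Also, $\log[(2m)!/m!]\ge\int_m^{2m}\log t\,dt$. Thus

$$
0<d_n\le(4m)^{-n},\qquad d_m=\Big(\frac{m!}{(2m)!}\Big)^2\le\Big(\frac e{4m}\Big)^{2m}. \tag{7}
$$

All zeros of $P$ lie in $\operatorname{Re}s<0$. There are none on the imaginary axis, because $|P(iK)|^2=\sum d_nK^{2n}\ge1$. Suppose that $P(s_0)=0$ with $\operatorname{Re}s_0>0$. Then $y(t)=e^{-s_0t/2}P(s_0t)$ vanishes at $t=1$, decays at infinity, and satisfies $(t^{-2m}y')'=\frac14s_0^2t^{-2m}y$. Multiplying by $\bar y$ and integrating over $t>1$ gives $s_0^2<0$, a contradiction.

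The Wronskian of two solutions of Eq. (5) is a multiple of $s^{2m}$. Fixing the multiple from the leading coefficient, we find

$$
\frac{R'(s)}{R(s)}=1-\frac{(-1)^md_ms^{2m}}{H(s)}. \tag{8}
$$

For real $K$ it follows that $R(iK)=e^{i\theta(K)}$, where $\theta$ is odd and

$$
\theta'(K)=1-\frac{d_mK^{2m}}{\sum_nd_nK^{2n}}\in(0,1],\qquad |\theta(K)-K|\le\frac{d_m|K|^{2m+1}}{2m+1}. \tag{9}
$$

By the location of the zeros of $P$, $\theta(\pm\infty)=\pm m\pi$.

### 3.2. Energy and field equations

Let $\partial$ be one of the derivatives $\pm\partial/\partial x_i$, and let $\xi(x),\eta(x)$ be two scalar fields. We introduce $m$ massless internal fields $\psi_1,\dots,\psi_m$, set $\psi_0=\psi_{m+1}=0$, and define

$$
e_n=a_n\big[\eta-(-1)^n\xi\big]+\partial\psi_{n+1}-\psi_n,\qquad W_\partial(\xi,\eta)=\sum_{n=0}^m\frac{e_n^2}{d_n}. \tag{10}
$$

For example, at $m=1$ we have $W_\partial=(\eta-\xi+\partial\psi_1)^2+(\eta+\xi-2\psi_1)^2$.

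The continuum has the physical field $w(x,t)\in\mathbb R^r$ and the Lagrangian density

$$
\mathcal L=\tfrac12|\dot w|^2-\tfrac12\sum_bC_bW_b+F\cdot w, \tag{11}
$$

where $F$ contains the external forces and torques. For a spring $b$, write $\xi=\alpha_b\cdot w$, $\eta=\beta_b\cdot w$ and $\partial_i=\ell_{b,i}\,\partial/\partial x_i$. Then

$$
W_b=\begin{cases}(\eta-\xi)^2&\text{for an on-site spring},\\ W_{\partial_i}(\xi,\eta)&\text{for an axial spring along }x_i,\\ 2W_{\partial_1}(\xi,\zeta)+2W_{\partial_2}(\zeta,\eta)&\text{for a diagonal spring}.\end{cases} \tag{12}
$$

Each $W_\partial$ has its own internal fields. A diagonal spring is represented by two axial springs in series, joined by one more massless field $\zeta$. With $n_1$ axial and $n_2$ diagonal springs per cell, the total number of scalar fields is

$$
p=r+mn_1+(2m+1)n_2 . \tag{13}
$$

For the KDP model, $p=6m+5$.

The energy density is a sum of squares and contains only first derivatives. The field equations are therefore real, have constant coefficients, and are of second order. In terms of the stresses $\sigma_n=e_n/d_n$, variation of the $\psi_n$ gives

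$$
\partial\sigma_{n-1}+\sigma_n=0,\qquad n=1,\dots,m. \tag{14}
$$

It also gives the natural boundary conditions $\sigma_0=\dots=\sigma_{m-1}=0$ on edges transverse to $\partial$.

### 3.3. Elimination of the internal fields

Let $S$ be the unitary operator on $L^2(\mathbb R)$ that multiplies Fourier transforms by $e^{i\theta(K)}$. It will take the place of the lattice shift $(Tw)_j=w_{j+1}$.

Let $X$ be $\mathbb R$, $(0,\infty)$, or an interval with integer ends and length at least 2. Functions on $X$ are extended by zero. For $\ell\in\{-1,0,1\}$, let $\Pi_X^\ell$ be the orthogonal projection onto

$$
Y_X^\ell=\{g\in L^2(\mathbb R):\ g\text{ and }S^{-\ell}g\text{ vanish outside }X\}. \tag{15}
$$

We show that, for $\ell=\pm1$, $\partial=\ell\,d/dx$ and $\xi,\eta\in L^2(X)$,

$$
\min_{\psi\in H^1(X)^m}\int_XW_\partial(\xi,\eta)\,dx=\big\|\Pi_X^\ell(S^\ell\eta-\xi)\big\|^2 . \tag{16}
$$

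By reflection it suffices to take $\ell=1$.

First, the minimum is attained at a unique $\psi$. The map $\psi\mapsto(\partial\psi_{n+1}-\psi_n)_{n=0}^m$ is injective, since its vanishing gives $\psi_m=0$, then $\psi_{m-1}=0$, and so on. It also controls $\partial\psi$ in terms of $\psi$. By compactness it is bounded below in the $H^1$ norm on a unit interval. Summing over unit intervals, it is bounded below on $X$.

The minimum is a squared distance to the range of this map. By duality it equals the maximum of

$$
2\sum_n\int_Xa_n\sigma_n\big[\eta-(-1)^n\xi\big]dx-\sum_nd_n\|\sigma_n\|^2 \tag{17}
$$

over all $\sigma\in L^2(X)^{m+1}$ such that $\int_X(\sigma_{n-1}\partial\psi_n-\sigma_n\psi_n)\,dx=0$ for every $\psi_n\in H^1(X)$. These conditions mean that $\sigma_n=(-\partial)^n\tau$ with $\tau\in H_0^m(X)$.

Put $g=P(\partial)\tau$, so that $P(-\partial)\tau=S^{-1}g$. By Eq. (6) and Parseval's identity, $\sum d_n\|\sigma_n\|^2=\|g\|^2$. Hence Eq. (17) equals

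$$
2\langle g,S\eta-\xi\rangle-\|g\|^2 .
$$

The admissible $g$ are exactly the elements of $Y_X^1$. One inclusion is clear. Conversely, if $g\in Y^1_X$, then $\tau=P(\partial)^{-1}g\in H^m(\mathbb R)$ satisfies both $P(\partial)\tau=0$ and $P(-\partial)\tau=0$ outside $X$. The two polynomials are coprime, so $\tau$ vanishes there. Maximizing over $g$ proves Eq. (16).

Now let the body be $\Omega=X_1\times X_2$. Let $S_i$ act in the variable $x_i$, and put

$$
S^\ell=S_1^{\ell_1}S_2^{\ell_2},\qquad \Pi_\ell=\Pi_{X_1}^{\ell_1}\otimes\Pi_{X_2}^{\ell_2}.
$$

For every spring, minimization over its internal fields gives

$$
\min\int_\Omega W_b\,dx=\big\|\Pi_{\ell_b}(S^{\ell_b}\eta-\xi)\big\|^2 . \tag{18}
$$

For an axial spring this is Eq. (16), applied on each line. For a diagonal spring put $\zeta'=S_1^{\ell_1}\zeta$. By Eq. (16), its two halves give

$$
2\|Q_1(\zeta'-\xi)\|^2+2\|Q_2(S^\ell\eta-\zeta')\|^2,
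$$

$$
Q_1=\Pi_{X_1}^{\ell_1}\otimes\Pi_{X_2}^0,\qquad Q_2=(S_1^{\ell_1}\Pi_{X_1}^0S_1^{-\ell_1})\otimes\Pi_{X_2}^{\ell_2}.
$$

By Eq. (15), in each variable the range of one projection is contained in that of the other. Hence $Q_1Q_2=Q_2Q_1=\Pi_\ell$. The admissible $\zeta'$ form a space containing the ranges of both $Q_1$ and $Q_2$. On the range of $\Pi_\ell$, the best $\zeta'$ is the mean of $\xi$ and $S^\ell\eta$. On the remaining joint eigenspaces at most one half acts, and it can be fully relaxed. This proves Eq. (18).

Thus the physical field obeys $\ddot w+\mathcal D_mw=F$, where

$$
\mathcal D_m=\sum_bC_b\,(S^{-\ell_b}\beta_b-\alpha_b)\,\Pi_{\ell_b}\,(S^{\ell_b}\beta_b^T-\alpha_b^T). \tag{19}
$$

This operator is bounded, self-adjoint and non-negative. The initial value problem is therefore well-posed in $L^2(\Omega)^r$.

## 4. Dispersion relations and accuracy

In the whole plane $\Pi_\ell$ is the identity, and Eq. (19) has the symbol

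$$
D_m(K)=D\big(\theta(K_1),\theta(K_2)\big). \tag{20}
$$

Write $E_m(K)=E(\theta(K_1),\theta(K_2))$. Equations (2), (7) and (9) give, for $|K|\le\pi$,

$$
\|E_m(K)-E(K)\|\le\Lambda\delta_m|K|,\qquad \delta_m=\frac{d_m\pi^{2m}}{2m+1}\le\frac1{2m+1}\Big(\frac{e\pi}{4m}\Big)^{2m}. \tag{21}
$$

Ordered singular values change by no more than the norm of the perturbation. So the same bound holds for the frequencies.

Next we compare motions. A square-summable lattice field is identified, isometrically, with its interpolant whose Fourier transform is supported in the zone. The matrix $\cos(t\sqrt D)$ is the upper left block of the unitary matrix

$$
\exp\left[t\begin{pmatrix}0&-E^*\\E&0\end{pmatrix}\right].
$$

By Duhamel's formula, it changes by at most $|t|\,\|E_m-E\|$ when $E$ is replaced by $E_m$. Integration in $t$ gives the corresponding bound for $\sin(t\sqrt D)/\sqrt D$.

Finally, suppose that Eq. (3) holds and that $\epsilon=\Lambda\delta_m/\gamma\le1/4$. Equation (21) then gives $(1-\epsilon)^2D\le D_m\le(1+\epsilon)^2D$, and these inequalities can be inverted. We have proved the following.

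**Result 1.** *For every lattice (1) and every $m\ge1$, the theory (11) has exactly $r$ dispersion branches,*

$$
\omega_i^{(m)}(K)=\omega_i\big(\theta(K_1),\theta(K_2)\big),\qquad K\in\mathbb R^2 .
$$

*Its spectrum, and hence every pass band and stop band, coincides with that of the lattice. Throughout the zone,*

$$
|\omega_i^{(m)}(K)-\omega_i(K)|\le\Lambda\delta_m|K|. \tag{22}
$$

*For arbitrary square-summable initial data, the free motions $w$ of the lattice and $w^{(m)}$ of the continuum satisfy*

$$
\|w^{(m)}(t)-w(t)\|\le\pi\Lambda\delta_m\big(|t|\,\|w(0)\|+\tfrac12t^2\|\dot w(0)\|\big). \tag{23}
$$

*If the lattice is strictly stable and $\Lambda\delta_m\le\gamma/4$, the static compliances satisfy*

$$
\|D_m(K)^{-1}-D(K)^{-1}\|\le\frac{4\Lambda\delta_m}{\gamma}\,\|D(K)^{-1}\|,\qquad0<|K|\le\pi. \tag{24}
$$

The number $\delta_m$ does not depend on the material. Its rounded values, with the number of fields for the KDP model, are:

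| $m$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $p$ | 17 | 23 | 29 | 35 | 41 |
| $\delta_m$ | $0.14$ | $9.5\times10^{-3}$ | $3.7\times10^{-4}$ | $9.3\times10^{-6}$ | $1.6\times10^{-7}$ |

For long waves the error is $O(|K|^{2m+1})$ by Eq. (9). Every level therefore agrees with the single-field micropolar theory through second order in $K$.

## 5. Crystal with boundaries

The lattice body corresponding to $\Omega=X_1\times X_2$ consists of the sites whose squares $j+(0,1)^2$ lie in $\Omega$, together with the springs joining them. Its edges are free. In the continuum we use the natural boundary conditions.

Any set of sites may in addition be clamped. In the continuum this means that $w=0$ on their squares, while the internal fields remain free there. We denote by $\Omega'$ the union of the unclamped squares.

The lattice stiffness operator $\mathcal D$ is given by Eq. (19) with $S$ replaced by $T$ and $\Pi_\ell$ by $\chi_\ell$. Here $\chi_\ell$ is the indicator of the sites $j$ for which both $j$ and $j+\ell$ belong to the body. Clamping compresses $\mathcal D$ to the unclamped sites and $\mathcal D_m$ to $L^2(\Omega')^r$.

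To compare the two operators, it suffices to compare $S$ with $T$ and $\Pi_X^\ell$ with $\chi_\ell$ in one variable. We use two simple facts. First, by the location of the zeros of $P$, the operator $S^{-1}$ is causal: it maps $L^2(a,\infty)$ into itself for every $a$. Second,

$$
\Pi_X^{-1}=S^{-1}\Pi_X^1S,\qquad \chi_{-1}=T^{-1}\chi_1T, \tag{25}
$$

where the superscripts of $\Pi_X$ are the values of $\ell$.

### 5.1. Half-plane and quadrant

Under the Laplace transform, $S^{-1}$ acts on $L^2(0,\infty)$ as multiplication by $P(-s)/P(s)$. The orthogonal complement of $S^{-1}L^2(0,\infty)$ in $L^2(0,\infty)$ consists of the functions with transforms $q(s)/P(s)$, $\deg q<m$. Let $f_1,\dots,f_m$ be an orthonormal basis of this complement.

A function lying in $S^{-j}L^2(0,\infty)$ for all $j\ge0$ is zero, because its transform vanishes to infinite order at the zeros of $P(-s)$. By reflection, the spaces $S^jL^2(-\infty,0)$ also have trivial intersection. Consequently the functions $S^{-j}f_\mu$ form an orthonormal basis of $L^2(0,\infty)$ for $j\ge0$, and of $L^2(-\infty,0)$ for $j<0$.

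The isometries $J_\mu w=\sum_jw_jS^{-j}f_\mu$ therefore split $L^2(\mathbb R)$ into $m$ copies of the lattice space, and $SJ_\mu=J_\mu T$. For $X=\mathbb R$ or $X=(0,\infty)$, causality gives $\Pi_X^1=\Pi_X^0$. With Eq. (25), this yields $\Pi_X^\ell J_\mu=J_\mu\chi_\ell$ for all $\ell$.

We apply this decomposition in both variables to Eq. (19). For a half-plane, we can instead apply it across the edge and take the Fourier transform along the edge. This gives the following.

**Result 2.** *Let each of $\Omega$ and $\Omega'$ be a product of two factors equal to $\mathbb R$ or $(0,\infty)$. For every $m\ge1$, the operator $\mathcal D_m$ is unitarily equivalent to $m^2$ copies of $\mathcal D$. In particular, for a free or clamped half-plane, the surface waves of the continuum with tangential wave number $K$ have exactly the frequencies of the lattice surface waves with wave number $\theta(K)$. The frequencies of the corner modes of a quadrant are also exact.*

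### 5.2. Layers, rectangles and arbitrary clamped regions

Let $m\ge3$ and $k=\lfloor m/e\rfloor$. Let $f$ be the multiple of $x^k(1-x)^k$ that has unit norm in $L^2(0,1)$, extended by zero. In one variable define the isometry

$$
(Jw)(x)=\sum_jw_jf(x-j).
$$

In two variables we use the profile $f(x_1)f(x_2)$. This map commutes with restriction to any set of cells.

We first compare the shifts. Equations (7) and (9) imply

$$
|e^{i\theta(K)}-e^{iK}|\le2\min\Big\{1,\Big(\frac{e|K|}{4m}\Big)^{2m+1}\Big\}\le2\Big(\frac{e|K|}{4m}\Big)^k .
$$

The function $f$ belongs to $H_0^k(0,1)$. Rodrigues' formula for the Legendre polynomials and the beta integral give

$$
\|f^{(k)}\|^2=k!^2\,\frac{4k+1}{2k+1}\binom{4k}{2k}\le16^kk!^2 .
$$

The translates of $f$ have disjoint supports, so $\|(Jw)^{(k)}\|=\|f^{(k)}\|\,\|w\|$. Therefore

$$
\|S^{\pm1}J-JT^{\pm1}\|\le\rho_m,\qquad \rho_m=\frac{2\,k!}{k^k}=O\big(\sqrt m\,e^{-m/e}\big). \tag{26}
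$$

Next we compare the projections. For $X=\mathbb R$ or $(0,\infty)$ we have $\Pi_X^1J=J\chi_1$ exactly. For a finite interval $X=(a,a')$, put

$$
\mathcal K=\{y\in L^2(\mathbb R):\ y=0\text{ for }x>a',\ \ S^{-1}y=0\text{ for }x<a'\}.
$$

This is the orthogonal complement of $SL^2(-\infty,a')$ in $L^2(-\infty,a')$. Hence, for $g\in L^2(X)$, the part of $S^{-1}g$ beyond $a'$ has the same norm as the projection of $g$ onto $\mathcal K$. In particular, the complement of $Y_X^1$ in $L^2(X)$ consists of the restrictions to $X$ of the elements of $\mathcal K$.

Let $y\in\mathcal K$ and $\tau=P(\partial)^{-1}y$. Then $P(-\partial)\tau=0$ for $x<a'$ and $P(\partial)\tau=0$ for $x>a'$. So $\mathcal K$ is finite-dimensional, and $y$ and $S^{-1}y$ decay exponentially. Computing first moments by the Fourier transform and using Eq. (9), we find

$$
\int(x-a')|S^{-1}y|^2dx+\int(a'-x)|y|^2dx=\frac1{2\pi}\int\theta'(K)|\hat y(K)|^2dK\le\|y\|^2 .
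$$

Both terms on the left are non-negative, and $a'-a\ge2$. It follows that

$$
\|y\|_{L^2(X)}^2\ge\tfrac12\|y\|^2\qquad(y\in\mathcal K). \tag{27}
$$

We now split a lattice field into three parts.

1. Let $w$ be supported on the sites $a,\dots,a'-2$. Then $JT^{-1}w$ vanishes beyond $a'$. By Eq. (26), the projection of $Jw$ onto $\mathcal K$ has norm at most $\rho_m\|w\|$. By Eq. (27), $\|Jw-\Pi_X^1Jw\|\le\sqrt2\,\rho_m\|w\|$.
2. Let $w$ be supported on the site $a'-1$. Then $JT^{-1}w$ vanishes on $X$. For $g\in Y_X^1$, we get $|\langle g,Jw\rangle|=|\langle S^{-1}g,S^{-1}Jw\rangle|\le\rho_m\|g\|\,\|w\|$. Thus $\|\Pi_X^1Jw\|\le\rho_m\|w\|$.
3. If $w$ is supported outside the body, then $\Pi_X^1Jw=0$.

Hence $\|\Pi_X^1J-J\chi_1\|\le3\rho_m$. By Eqs. (25) and (26), the corresponding bound for $\ell=-1$ is $5\rho_m$.

In two variables these errors add. They are at most $2\rho_m$ for each of the two shifts in a term of Eq. (19), and $10\rho_m$ for the projection. This proves Eq. (28) below. Equation (29) follows from Duhamel's formula, since $\|\sin(t\sqrt{\mathcal D_m})/\sqrt{\mathcal D_m}\|\le t$.

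**Result 3.** *Let $m\ge3$ and $\Gamma=\sum_bC_b(|\alpha_b|+|\beta_b|)^2$. For every $\Omega=X_1\times X_2$ and every set of clamped sites,*

$$
\|\mathcal D_mJ-J\mathcal D\|\le14\,\Gamma\rho_m . \tag{28}
$$

*Let $w$ be any lattice motion, and let $w^{(m)}$ be the continuum motion whose initial data and loads are the images under $J$ of those of $w$. Then, for $t\ge0$,*

$$
\|w^{(m)}(t)-Jw(t)\|\le7\,\Gamma\rho_m\,t^2\max_{0\le t'\le t}\|w(t')\|. \tag{29}
$$

*The bounds are independent of the size of the body and of the shape of the clamped region.*

Since $\mathcal D_m$ is self-adjoint, Eq. (28) also places every squared natural frequency of the lattice within $14\Gamma\rho_m$ of the spectrum of $\mathcal D_m$.

## 6. Multi-field modeling of localized distortions

We return to the static KDP problem of Sec. 6 of VDM, in which $v=0$, $A\ne0$, and the fields depend only on $j_1$. The general lattice solution combines a translation, a uniform strain, and two distortions proportional to $(-e^{\pm\lambda})^{j_1}$. The characteristic equation, Eq. (30) of VDM, gives

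$$
\cosh\lambda=1+\Big(1+\frac{C_1}{C_2}\Big)\Big(2+\frac c{2A^2C_1}\Big). \tag{30}
$$

The single-field theory has no localized solutions. The four-field theory replaces the hyperbolic functions by their second-order Taylor polynomials, although $\lambda$ is never small for positive stiffnesses.

Consider a field proportional to $e^{sx_1}$ in the present theory, with $H(s)\ne0$. Equation (14) gives $\sigma_n=(-s)^n\tau$. Multiplying Eq. (10) by $s^n$ and summing, we obtain $H(s)\tau=P(s)\eta-P(-s)\xi$. The spring force is thus proportional to $P(s)\tau=R(s)\eta-\xi$.

The continuum equations are therefore the lattice equations with the shift replaced by $R(s)$. Since $R(s)=1+s+O(s^2)$, the translation and the uniform strain are exact. The distortions are proportional to $e^{\pm\kappa x_1}$, where

$$
R(\kappa)=-e^\lambda, \tag{31}
$$

and their ratio of rotation to displacement is exactly that of the lattice.

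To locate $\kappa$, put $s_0=\lambda+i\pi$ and $\varrho=|s_0|+1$, and let $m\ge\varrho^2$. By Eq. (7), $|H(s)-1|\le1/3$ for $|s|\le\varrho$. Integrating Eq. (8) gives, in this disc,

$$
|\log R(s)-s|\le\frac{2d_m\varrho^{2m+1}}{2m+1}<1 .
$$

Rouché's theorem on the circle $|s-s_0|=1$ then yields a root of $\log R(\kappa)=s_0$, and this root satisfies

$$
|\kappa-(\lambda+i\pi)|\le\frac{2\varrho}{2m+1}\Big(\frac{e\varrho}{4m}\Big)^{2m}. \tag{32}
$$

Thus both the width and the alternation of the distortion converge faster than exponentially in $m$, however sharp the localization.

## 7. Lower bound on the number of fields

We now compare Result 1 with every other local theory. A *local theory with $p$ fields and of order $\nu\ge1$* divides the zone into at most $p$ sets. On each set it predicts the static compliance

$$
G(K)=A_{\rm out}(K)\,A_0(K)^{-1}A_{\rm in}(K). \tag{33}
$$

The three matrices have sizes $r\times p$, $p\times p$ and $p\times r$. Their entries are polynomials of degree at most $\nu$, which may differ from one set to another. Here $A_0$ is the symbol of the static field equations, possibly shifted to a carrier wave vector. The matrix $A_{\rm in}$ describes how the load enters them, and $A_{\rm out}$ recovers the displacements.

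No symmetry or stability is required, and additional dispersion branches are allowed. The class contains the $N$-field theories of VDM ($p=3N$, $\nu=2$), their higher-gradient versions, and the theory (11). The error of a theory is

$$
\varepsilon=\sup_{0<|K|\le\pi}\frac{\|G(K)-D(K)^{-1}\|}{\|D(K)^{-1}\|}, \tag{34}
$$

with $\varepsilon=\infty$ if $A_0$ is singular at such a point of its set.

Let the lattice be strictly stable, with $D$ not constant. Below, $B_1,B_2,\dots$ denote constants greater than 1 that depend only on the lattice. Exchanging the axes if necessary, choose $K_2\ne0$ such that some entry of $D(t,K_2)^{-1}$ is not constant in $t$. Write this entry as $Z(t)/\Delta(t)$, where $Z$ and $\Delta=\det D>0$ are trigonometric polynomials.

By Cramer's rule, on each set the predicted entry is a ratio $U(t)/V(t)$ of polynomials of degree at most $\mu=\nu(p+1)$. Put $L=2\pi(\mu+1)$. Normalize $U$ and $V$ so that the larger of their maximum moduli on $[-L,L]$ is 1, and define

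$$
\Phi=VZ-U\Delta .
$$

*Step 1: $\Phi$ is not too small.* Choose $t_0,t_1\in[0,2\pi)$ at which $Z/\Delta$ takes different values. For $i=0,1$, the polynomial $Z(t_i)V-\Delta(t_i)U$ agrees with $\Phi$ at the points $t_i+2\pi q$, $q=0,\dots,\mu$. On $[-L,L]$, the sum of the moduli of the Lagrange polynomials for these points is at most

$$
\sum_{q=0}^\mu\frac{(2L/2\pi)^\mu}{q!\,(\mu-q)!}=\frac{[4(\mu+1)]^\mu}{\mu!}\le4^\mu e^{\mu+1}.
$$

The polynomials $U$ and $V$ are fixed linear combinations of the two polynomials above. Hence

$$
\max_{[-L,L]}|\Phi|\ge B_1^{-\mu}. \tag{35}
$$

*Step 2: $\Phi$ is close to its interpolants.* By Bernstein's inequality for the growth of polynomials, $|U|,|V|\le11^\mu$ in the complex disc $|t|\le5L$. In this disc $Z$ and $\Delta$ are at most exponential in $L$. Cauchy's estimate on circles of radius $4L$ gives

$$
|\Phi^{(n)}|/n!\le B_2^\mu(4L)^{-n}\quad\text{on }[-L,L].
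$$

Polynomial interpolation at any $n$ points of $[-L,L]$ therefore has a remainder of at most $B_2^\mu2^{-n}$ on this interval. Let $n$ be the least integer with $2^n\ge2(B_1B_2)^\mu$. Then $n\le B_3\mu$, the remainder is at most $\frac12B_1^{-\mu}$, and $n$ is the same for all sets.

*Step 3: choice of the nodes.* Take $np$ equally spaced points $t\in(-\pi,\pi]$. At least $n$ of the points $(t,K_2)$ belong to one set. We use these as nodes, with the function $\Phi$ of that set.

The matrix $D^{-1}$ is bounded on our line, so Eq. (34) gives $|\Phi|\le B_4\varepsilon$ at the nodes. The nodes are separated by at least $2\pi/(np)$. On $[-L,L]$, the sum of the moduli of their Lagrange polynomials is therefore at most

$$
\frac{[4(\mu+1)np]^{n-1}}{(n-1)!}\le[4e(\mu+1)p]^n .
$$

Combining this with Step 2 and Eq. (35), we obtain

$$
\tfrac12B_1^{-\mu}\le B_4\,\varepsilon\,[4e(\mu+1)p]^{B_3\mu}.
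$$

Since $\mu\le2\nu p$, this gives Eq. (36) below. The matching upper bound is given by Eqs. (13), (21) and (24).

**Result 4.** *For every strictly stable lattice (1) with non-constant $D$, there is a constant $B$ such that every local theory with $p$ fields and of order $\nu$ has error*

$$
\varepsilon\ge(2\nu p)^{-B\nu p}. \tag{36}
$$

*As $\varepsilon\to0$, the least number of fields in a second-order theory with error at most $\varepsilon$ lies between two positive constant multiples of*

$$
\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}. \tag{37}
$$

*The stable theory (11) attains this order.*

## 8. Discussion

The macro-cell theory needs at least of the order of $\varepsilon^{-2/3}$ fields to approximate the stiffness matrix within $\varepsilon$. The present theory needs only the number in Eq. (37), with equations of the same order. Result 4 also shows that dividing the zone into pieces cannot improve the order of this count.

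A single-field Taylor expansion of increasing order $\nu$ converges rapidly on the zone as well, in agreement with Eq. (36). However, the order of its equations is unbounded, and the expansion alone ensures neither stability nor correct boundary conditions. In the theory (11), both follow from the energy. Stop bands and the frequencies of surface waves are reproduced at every level, the latter up to the reparametrization $\theta$.

If some $C_b$ are negative, the corresponding internal fields are determined by stationarity and Eq. (20) still holds. The infinite continuum then loses stability at exactly the same parameter values as the lattice. This may be useful in the study of mode softening and modulated phases.

The results have the following limits.

- Outside the first zone the continuum repeats the lattice dispersion surfaces, including, for $m\ge3$, their zero frequencies. These copies are not excited by the data of Result 1 or, beyond the stated error, by those of Result 3.
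- A finite continuum body has more natural frequencies than the lattice body. Result 3 concerns motions, and we do not claim a static estimate for finite bodies.
- The number of fields is optimal up to a constant factor, which we have not determined.
- The analysis is linear.

## 9. Conclusions

We have derived a first-gradient multi-field theory with non-negative energy for the KDP model and for all planar periodic spring networks. Its dispersion relations are those of the lattice up to an explicit change of the wave vector. The error of this change decreases faster than exponentially with the number of fields, for long and short waves alike. No local second-order theory reaches the same static accuracy with fewer fields, apart from a constant factor.

The boundary conditions require no fitting. They give an exact equivalence with the lattice for half-planes and quadrants, and exponentially accurate dynamics for layers and rectangles with arbitrary clamped regions. The short-wave localized distortions, which the four-field theory describes qualitatively, are obtained with an explicit error bound.

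**References**

Andrianov, I.V., Awrejcewicz, J., Weichert, D., 2010. Improved continuous models for discrete media. Math. Probl. Eng. 2010, 986242.

Bacigalupo, A., Gambarotta, L., 2019. Generalized micropolar continualization of 1D beam lattices. Int. J. Mech. Sci. 155, 554-570.

Bacigalupo, A., Gambarotta, L., 2021. Identification of non-local continua for lattice-like materials. Int. J. Eng. Sci. 159, 103430.

Charlotte, M., Truskinovsky, L., 2012. Lattice dynamics from a continuum viewpoint. J. Mech. Phys. Solids 60, 1508-1544.

Colquitt, D.J., Craster, R.V., Makwana, M., 2015. High frequency homogenisation for elastic lattices. Q. J. Mech. Appl. Math. 68, 203-230.

Fantoni, F., Bacigalupo, A., Gambarotta, L., 2024. Dynamic multifield continualization of multilayered lattice-like metamaterials. Int. J. Solids Struct. 304, 113015.

Fusi, L., Křenek, O., Průša, V., Rodriguez, C., Tozzi, R., Vejvoda, M., 2026. Discrete versus continuous: linear lattice models and their exact continuous counterparts. Int. J. Eng. Sci. 224, 104530.

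Gómez-Silva, F., Zaera, R., 2022. Low-order non-classical continuum models for the improved prediction of an anisotropic membrane lattice's dynamics. Thin-Walled Struct. 179, 109632.

Grosswald, E., 1978. Bessel Polynomials. Lecture Notes in Mathematics 698. Springer, Berlin.

Guddati, M.N., Druskin, V., Vaziri Astaneh, A., 2016. Exponential convergence through linear finite element discretization of stratified subdomains. J. Comput. Phys. 322.

Ishibashi, Y., Iwata, M., 2000. A microscopic model of a negative Poisson's ratio in some crystals. J. Phys. Soc. Jpn. 69, 2702-2703.

Kevrekidis, P.G., Kevrekidis, I.G., Bishop, A.R., Titi, E.S., 2002. Continuum approach to discreteness. Phys. Rev. E 65, 046613.

Kunin, I.A., 1982. Elastic Media with Microstructure I. Springer, Berlin.

Oppenheim, A.V., Johnson, D.H., 1972. Discrete representation of signals. Proc. IEEE 60, 681-691.

Steiglitz, K., 1965. The equivalence of digital and analog signal processing. Inform. Control 8, 455-467.

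Sz.-Nagy, B., Foias, C., 1970. Harmonic Analysis of Operators on Hilbert Space. North-Holland, Amsterdam.

Thomson, W.E., 1949. Delay networks having maximally flat frequency characteristics. Proc. IEE, Part III 96, 487-490.

Vasiliev, A.A., Dmitriev, S.V., Ishibashi, Y., Shigenari, T., 2002. Elastic properties of a two-dimensional model of crystals containing particles with rotational degrees of freedom. Phys. Rev. B 65, 094101.

Vasiliev, A.A., Dmitriev, S.V., Miroshnichenko, A.E., 2005. Multi-field continuum theory for medium with microscopic rotations. Int. J. Solids Struct. 42, 6245-6260. arXiv:nlin/0406028.

Vasiliev, A.A., Miroshnichenko, A.E., Ruzzene, M., 2008. Multifield model for Cosserat media. J. Mech. Mater. Struct. 3, 1365-1382.

Vasiliev, A.A., Dmitriev, S.V., Miroshnichenko, A.E., 2010. Multi-field approach in mechanics of structural solids. Int. J. Solids Struct. 47, 510-525.
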